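# On the number of fertile knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A knot $K$ is *fertile* if every prime knot of smaller crossing number can be obtained by changing crossings in some minimal diagram of $K$. Cantarella, Henrich, Magness, O'Keefe, Perez, Rawdon and Zimmer found seven fertile knots, and conjectured that no knot with more than seven crossings is fertile. We prove this conjecture. The main step is to show that if a reduced diagram of a prime alternating knot has one crossing too many, then after at most two flypes this crossing can be removed by rerouting an overstrand or an understrand. We also show that the fertility number of a knot with crossing number $n$ is at most $(1-\frac1{1200})n+6$.

## 1. Introduction

Knots are tame, diagrams are drawn on the sphere, and $c(K)$ is the crossing number of $K$. A diagram of $K$ is *minimal* if it has $c(K)$ crossings, and *reduced* if it has no nugatory crossing. Forgetting the over/under information of a diagram leaves its *shadow*.

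### 1.1 Our main result

A knot $J$ is a *descendant* of $K$ if some diagram of $J$ has the same shadow as some minimal diagram of $K$. The knot $K$ is *fertile* if every prime knot $J$ with $c(J)<c(K)$ is a descendant of $K$.

Cantarella et al. [4] found that, up to mirror images, the fertile knots with at most seven crossings are
$$0_1,\quad 3_1,\quad 4_1,\quad 5_2,\quad 6_2,\quad 6_3,\quad 7_6 .$$
A computer search found none with $8$, $9$ or $10$ crossings, and they conjectured that the list is complete. Ito [11, 12] proved that there are only finitely many fertile knots. We prove the conjecture, without using the computer search.

**Theorem 1.** *No knot with crossing number greater than seven is fertile.*

Different descendants may come from different minimal diagrams, and little is known about the minimal diagrams of an arbitrary knot. We therefore study the diagrams of the would-be descendant.

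A strand without self-crossings that passes over (or under) everything it meets can be replaced by any other such strand with the same endpoints. Following [14], where the term is attributed to Kauffman, we call this a *macro move*. These moves account for every reduced diagram of a prime alternating knot that misses being minimal by one crossing.

**Theorem 2.** *Let $J$ be a prime alternating knot, and let $D$ be a reduced diagram of $J$ with $c(J)+1$ crossings. Then $D$ can be turned into a minimal diagram by at most two flypes, followed by one macro move.*

The move leaves a visible trace in the resulting minimal diagram. There are knots whose minimal diagrams show no such trace, and they give Theorem 1 in a strong form for crossing numbers above eight.

**Theorem 3.** *For each $m\ge 8$ there is a prime alternating knot with crossing number $m$ that has no reduced diagram with $m+1$ crossings. This knot is not a descendant of any knot with crossing number $m+1$.*

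### 1.2 How far from fertile a large knot must be

The *fertility number* $F(K)$ is the largest $m$ such that every prime knot with at most $m$ crossings is a descendant of $K$. Ito [12] showed that $c(K)-F(K)$ tends to infinity with $c(K)$. We show that it grows linearly.

**Theorem 4.** *Every knot $K$ satisfies $F(K)\le (1-\frac1{1200})\,c(K)+6$.*

We have not tried to optimize the constant.

### 1.3 Outline of the proofs and structure of this paper

Our proofs share two operations with the method of Medina, Ramírez-Alfonsín and Salazar [14]. They analyze the diagrams on a given shadow by passing to a smaller shadow, either with a macro move or by cancelling a digon. They use these operations to construct many diagrams of the unknot. We use the same two operations to show that certain diagrams do not exist.

For Theorem 2, the Kauffman polynomial and the Kauffman bracket force $D$ to consist of two alternating tangles, each with a distinguished crossing. Flypes bring these two crossings together. They then lie on an overstrand or understrand that can be rerouted with a single crossing. The Tait graph of the resulting diagram is not $3$-connected, and this leads to Theorem 3.

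For Theorem 4, we show that a nearly minimal diagram of the pretzel knot $P(3,\dots,3)$ consists mostly of twists whose lengths are multiples of three. A minimal diagram with the same shadow has no digon to cancel, so it keeps these twists and has many Fox $3$-colourings. This is incompatible with having a large $(2,m)$-torus knot as a descendant.

Section 2 discusses earlier work, and Section 3 collects the published results we use. Section 4 describes the macro move, and Section 5 proves Theorem 2. Section 6 constructs the knots in Theorem 3. Theorems 1 and 3 are proved in Section 7, and Theorem 4 in Section 8. Section 9 has some open questions.

## 2. Related work

The study of which knots arise from a given shadow goes back to Taniyama [18]. Even-Zohar, Hass, Linial and Nowik [8] found families of shadows that yield all knots, and Alba and Salazar [1] recently considered the algorithmic question.

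Fertility was introduced in [4]. Hanaki [10] studied it for a single shadow, and Ducharme [7] determined the fertility numbers of rational knots.

The closest results to ours are due to Ito. In [11] he showed that a knot with even crossing number greater than $30$ is not fertile. In [12] he showed that only finitely many knots have a given value of $c(K)-F(K)$. His approach uses torus and twist descendants to bound the braid index and the genus of $K$, and then bounds $c(K)$ in terms of these invariants. That last bound is quadratic, so this route gives a gap $c(K)-F(K)$ of order $\sqrt{c(K)}$. The counts of Seifert circles in Sections 7 and 8 follow the approach of Hanaki and Ito.

The proof of Theorem 2 relies on Thistlethwaite's formula for the outermost terms of the Kauffman polynomial [20]. It also uses the description of the extreme terms of the bracket given by Bae and Morton [2].

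## 3. Basic facts on diagrams

Shade the faces of a diagram $D$ in checkerboard fashion. The *Tait graph* $G=(V,E)$ is the plane graph with a vertex for each shaded face and an edge for each crossing. The other shading gives the dual graph. A crossing is nugatory exactly when its edge is a loop or a bridge. Thus being reduced is a property of the shadow.

Each crossing is of one of two types with respect to the shading, and we colour its edge *blue* or *red* accordingly. Let $B$ and $R$ be the sets of blue and red edges. A strand through two consecutive crossings alternates if and only if they have the same colour.

For $Z\subseteq E$, let $G|Z$ be the spanning subgraph with edge set $Z$, and let $G/Z$ be the result of contracting $Z$. A *block* is a maximal nonempty set of edges, any two of which lie on a common cycle. In particular, a loop or a bridge is a block by itself.

**Fact 5** ([13, 15, 16, 17, 19]). *Let $D_0$ be a reduced alternating diagram of a knot $J$, with $m\geq 1$ crossings. Then $c(J)=m$, and the bracket of every diagram of $J$ has span $4m$. The knot $J$ is prime if and only if the Tait graph of $D_0$ has only one block. In that case every minimal diagram of $J$ is alternating, and is obtained from $D_0$ by flypes.*

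Let $w(D)$ be the writhe of $D$. Let $\Lambda_D=\sum u_{r,s}a^rz^s$ be its Kauffman polynomial, normalized so that $a^{-w(D)}\Lambda_D$ is a knot invariant. We write $T_G$ for the Tutte polynomial.

**Fact 6** ([20]). *If $D$ has $n\ge1$ crossings, then $u_{r,s}=0$ whenever $|r|+s>n$. Moreover, with the appropriate naming of the colours,*
$$\phi^+_D(t):=\sum_r u_{r,n-r}\,t^r=T_{G|B}(0,t)\,T_{G/B}(t,0),$$
$$\phi^-_D(t):=\sum_r u_{-r,n-r}\,t^r=T_{G|R}(0,t)\,T_{G/R}(t,0).$$

The Tutte polynomial is multiplicative over blocks. For a block with at least two edges, it has no constant term and both of its linear coefficients are positive [5]. Hence $\phi_D^+\neq0$ if and only if $G|B$ has no bridge and $G/B$ has no loop. In that case, the lowest exponent in $\phi^+_D$ is the total number of blocks of $G|B$ and $G/B$. The same holds for $\phi_D^-$, with $R$ in place of $B$.

In particular, if $D_0$ is a reduced alternating diagram of a prime knot, then $\phi^+_{D_0}$ and $\phi^-_{D_0}$ both have lowest exponent $1$. Suppose that $D_0$ has $m$ crossings, and that $D$ is a diagram of the same knot with $n$ crossings. Then $\Lambda_D=a^{w(D)-w(D_0)}\Lambda_{D_0}$, and Fact 6 gives
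$$|w(D)-w(D_0)|\le n-m. \tag{1}$$

For $Z\subseteq E$, put $\gamma(Z)=2\kappa(Z)+|Z|-|V|$, where $\kappa(Z)$ is the number of components of $G|Z$. This is the number of boundary circles of a neighbourhood of $G|Z$. It changes by exactly $1$ when an edge is added to or removed from $Z$.

**Fact 7** ([13]). *Up to replacing $A$ by $A^{-1}$, the bracket of a diagram $D$ with $n$ crossings is*
$$\langle D\rangle=\sum_{Z\subseteq E}A^{\,n-2|Z|}\,(-A^2-A^{-2})^{\gamma(R\triangle Z)-1}.$$

Call $Z$ *extremal* if $\gamma(R\triangle Z)=\gamma(R)+|Z|$. Every subset of an extremal set is extremal. All exponents in $\langle D\rangle$ lie between $-n-2\gamma(B)+2$ and $n+2\gamma(R)-2$, so
$$\operatorname{span}\langle D\rangle\le 2n+2\gamma(B)+2\gamma(R)-4. \tag{2}$$
Only extremal sets contribute to the top exponent. Thus, as in [2], equality in (2) requires
$$\sum_{Z\text{ extremal}}(-1)^{|Z|}\ne0. \tag{3}$$

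Finally, the Seifert circles of a knot diagram depend only on its shadow. We write $g(K)$ for the genus of $K$.

**Fact 8** ([3, 6, 21]). *If a diagram of $K$ has $n$ crossings, $s$ Seifert circles and writhe $w$, then $K$ has braid index at most $s$, and*
$$w-s+1\le 2g(K)\le n-s+1 .$$
*The second inequality is an equality if the diagram is alternating.*

## 4. Flypes and a macro move

A *network* is a connected plane graph with blue and red edges, drawn in a disk, with two distinct *terminals* at the west and east points of the boundary. It is the Tait graph of a tangle with ends NW, NE, SW and SE. A single edge is a network.

We write $X\cdot Y$ for the series composition, with $X$ to the west of $Y$. We write $X\parallel Y$ for the parallel composition, with $X$ to the north of $Y$. A quarter turn of the tangle of $Y$ gives the tangle of the dual network $Y^*$. If we forget its terminals, a network is the Tait graph of a diagram.

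If $e$ is an edge, a *flype* exchanges $e\cdot Y$ with $Y'\cdot e$, or $e\parallel Y$ with $Y'\parallel e$, where $Y'$ is a reflected copy of $Y$ with the same colours. A flype can be performed whatever the colours are, and its effect on the shadow does not depend on them.

**Lemma 9.** *Suppose that the Tait graph of $D$ is $X\parallel e\parallel(f\cdot Y)$, where $X,Y$ are networks and $e,f$ are edges of different colours. Then a macro move turns $D$ into a diagram with one crossing fewer, whose Tait graph is $X\parallel(Y^*\cdot h)$ for an edge $h$.*

*Proof.* We work in the tangle of $e\parallel(f\cdot Y)$, and call its ends the *outer* ends. The crossing $f$ lies to the west of $Y$, and $e$ lies to the north of both. Outside $Y$ there are four strands:

- $\alpha_1$ goes from the NW end of $Y$, through $f$, to the outer SW end;
- $\alpha_2$ goes from the NE end of $Y$, through $e$, to the outer NW end;
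- $\alpha_3$ goes from the SE end of $Y$ directly to the outer SE end;
- $\sigma$ goes from the SW end of $Y$, through $f$ and then $e$, to the outer NE end.

Since $e$ and $f$ have different colours, $\sigma$ is an overstrand or an understrand. It passes to the west and north of $Y$, crossing $\alpha_1$ and $\alpha_2$. Reroute it to the south and east of $Y$, so that it crosses only $\alpha_3$, at a crossing $h$.

The NE and NW ends of $Y$ now lead without crossings to the outer NW and SW ends, and the other two ends of $Y$ lead to $h$. After a counterclockwise quarter turn of $Y$, this is the tangle of $Y^*\cdot h$. ∎

## 5. Proof of Theorem 2

Theorem 2 follows at once from Lemma 9 and the next statement.

**Lemma 10.** *Let $J$ be a prime alternating knot, and let $D$ be a reduced diagram of $J$ with $c(J)+1$ crossings. After at most two flypes, the Tait graph of $D$ has the form $X\parallel e\parallel(f\cdot Y)$, where $X,Y$ are networks and $e,f$ are edges of different colours.*

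*Proof.* Let $m=c(J)$ and $n=m+1$, and let $D_0$ be a reduced alternating diagram of $J$. The Tait graph $G$ of $D$ has no loops and no bridges.

The writhe of a diagram has the parity of its number of crossings, so (1) gives $w(D)-w(D_0)=\pm1$. Taking mirror images only exchanges the colours, so we may assume that $\Lambda_D=a\Lambda_{D_0}$. Then
$$\phi_D^+=t\,\phi^+_{D_0}\qquad\text{and}\qquad\phi_D^-=0 .$$
By the remarks after Fact 6, this means the following.

- (i) $G|B$ has no bridge, $G/B$ has no loop, and these two graphs have two blocks in total.
- (ii) $G|R$ has a bridge, or $G/R$ has a loop.

*The two colour classes.* If $B$ or $R$ were empty, (ii) would give a bridge or a loop of $G$. So both are nonempty, and by (i) each of $G|B$ and $G/B$ has exactly one block.

Let $G_1$ be the graph formed by the blue edges, let $U$ be its vertex set, and let $W=V\setminus U$. Contracting $B$ identifies $U$ to a single vertex. Since $G/B$ is loopless, every red edge has an end in $W$. Since $G/B$ has one block, $W$ induces a connected subgraph of $G$. Hence the red edges form a connected graph $G_2$.

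Let $j\geq 1$ be the number of vertices common to $G_1$ and $G_2$. If $j=1$, then a bridge of $G|R$ is a bridge of $G$, and a loop of $G/R$ is a loop of $G$. This contradicts (ii), so $j\ge2$.

We have $\kappa(B)=1+|W|$ and $\kappa(R)=1+|U|-j$. Therefore
$$\gamma(B)+\gamma(R)=n+4-2j .$$
By Fact 5 and (2), $4n-4=4m\le 4n+4-4j$. We conclude that $j=2$ and that equality holds in (2). Let $u,v$ be the two common vertices.

*The two distinguished crossings.* Let $E_1$ be the set of blue edges joining $u$ and $v$. These are exactly the loops of $G/R$. Let $E_2$ be the set of bridges of $G_2$. Since $G$ has no bridges, each edge of $E_2$ separates $u$ from $v$ in $G_2$.

A single edge is extremal if and only if it is in $E_1\cup E_2$. All subsets of $E_1$ are extremal, and so are all subsets of $E_2$. If $e\in E_1$ and $f\in E_2$, then $\{e,f\}$ is not extremal: once $f$ is removed, $e$ joins two different components, so adding it decreases $\gamma$. Thus the extremal sets are precisely the subsets of $E_1$ and the subsets of $E_2$. The sum in (3) is then
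$$\sum_{Z\subseteq E_1}(-1)^{|Z|}+\sum_{Z\subseteq E_2}(-1)^{|Z|}-1 ,$$
which vanishes if exactly one of $E_1,E_2$ is empty. By (ii) they are not both empty. So (3) implies that both are nonempty, and we choose $e\in E_1$ and $f\in E_2$.

*The flypes.* Since $W$ induces a connected subgraph, $G_2$ is drawn in a single face of $G_1$. Thus $G=G_1\parallel G_2$, with terminals $u$ and $v$.

We can write $G_1=X_1\parallel e\parallel X_2$. One of $X_1,X_2$ may be absent, but not both, because $G_1$ has no bridge. Likewise $G_2=Y_1\cdot f\cdot Y_2$. One of $Y_1,Y_2$ may be absent, but not both, because no red edge joins $u$ and $v$. One flype moves $e$ past $X_2$, and another moves $f$ past $Y_1$. This gives the required form. ∎

## 6. Polyhedral knots

A plane graph is *polyhedral* if it is simple and $3$-connected, with at least four vertices. The dual of a polyhedral graph is polyhedral. We call a polyhedral graph *good* if it is the Tait graph of a knot shadow, rather than of a shadow with several components. This happens exactly when its number of spanning trees is odd, since this number is the determinant of the corresponding alternating link.

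**Proposition 11.** *If a good graph has a face with at least five sides, then an edge can be added in this face so that the graph remains good. Dually, a vertex of degree at least five can be split into two adjacent vertices so that the graph remains good.*

*Proof.* The face corresponds to a face of the shadow, which has one side for each vertex of the original face. Orient the shadow. At least three of these sides run in the same direction around the face, and two of these three are not consecutive.

Add an edge between the two corresponding vertices. Faces of a polyhedral graph are bounded by induced cycles, so the new graph is polyhedral. In the shadow, two oppositely directed parallel arcs have been replaced by a crossing. This reverses the direction of part of the curve, and leaves a single closed curve. The second statement follows by applying the first to the dual graph. ∎

**Proposition 12.** *For each $m\ge8$ there is a good graph with $m$ edges.*

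*Proof.* The wheel with $k\geq 4$ spokes is polyhedral and has $2k$ edges. It is the Tait graph of the closed $3$-braid $(\sigma_1\sigma_2^{-1})^k$, so it is good whenever $3\nmid k$.

If in addition $k\ge5$, we can apply Proposition 11 to the face bounded by the rim, and then to the hub. This gives good graphs with $2k+1$ and $2k+2$ edges. If $k\ge7$, one of the two faces created in the first step has at least five sides, and a third application gives $2k+3$ edges.

Taking $k=4,5,7,8,10,11,\dots$ covers every $m\ge8$ except $9$ and $13$. For $m=9$ take the triangular prism, which has $75$ spanning trees.

For $m=13$ start with the wheel with rim $v_1v_2v_3v_4v_5$. Split the hub into two adjacent vertices, one joined to $v_1,v_2$ and the other to $v_3,v_4,v_5$. Then add the edges $v_1v_3$ and $v_1v_4$ outside the rim. The result is polyhedral, and by the matrix-tree theorem it has $633$ spanning trees. ∎

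## 7. Proofs of Theorems 1 and 3

*Proof of Theorem 3.* Take a good graph with $m$ edges, and let $J$ be the knot given by an alternating diagram with this Tait graph. By Fact 5, $J$ is prime and $c(J)=m$.

Deleting an edge from a polyhedral graph, or from its dual, leaves a $2$-connected graph. So in any flype of such a graph, the flipped network contains all edges other than the one that moves, and the flype at most reflects the graph. By Fact 5, the Tait graphs of all minimal diagrams of $J$ are polyhedral.

Suppose that $J$ has a reduced diagram with $m+1$ crossings. By Lemmas 9 and 10, it has a minimal diagram with Tait graph $X\parallel(Y^*\cdot h)$. After deleting $h$, the common terminal of $X$ and $Y^*$ is a cut-vertex. So this graph is not polyhedral, a contradiction.

Minimal diagrams are reduced, and being reduced depends only on the shadow. Hence $J$ is not a descendant of any knot with crossing number $m+1$. ∎

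*Proof of Theorem 1.* If $c(K)\ge9$, then $K$ is not fertile by Theorem 3. Suppose that $K$ is fertile and $c(K)=8$.

Some minimal diagram of $K$ has the same shadow as a diagram $D$ of the torus knot $7_1$. By Lemmas 9 and 10, flypes take the Tait graph of $D$ to $X\parallel e\parallel(f\cdot Y)$, where $X\parallel(Y^*\cdot h)$ is the Tait graph of a minimal diagram of $7_1$. This last graph is the $7$-cycle or its dual. It has at least three vertices, so it is the $7$-cycle. Thus $X$ is a path, and $Y$ is a set of parallel edges.

The same flypes can be performed on the diagram of $K$. Whatever the colours, the tangles of $X$ and of $e\parallel(f\cdot Y)$ are rational. Hence $K$ is a $2$-bridge knot, and so it is prime and alternating.

By Facts 5 and 8, all minimal diagrams of $K$ have the same number $s$ of Seifert circles. Fact 8 applied to $D$ gives $9-s\ge 2g(7_1)=6$, so $s\le3$. Therefore every descendant of $K$ has braid index at most $3$. The knot $6_1$ has braid index $4$, so $K$ is not fertile. ∎

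## 8. Proof of Theorem 4

In this section, ranks and nullities are taken over the field $\mathbb F_3$. Let $\nu(K)$ be the nullity of a symmetrized Seifert matrix of $K$. The Fox $3$-colourings of $K$ form a space of dimension $\nu(K)+1$, so $\nu(K)+1$ is at most the braid index of $K$.

For odd $k\ge3$, let $P_k$ be the pretzel knot $P(3,\dots,3)$ with $k$ columns. It is prime, and its standard diagram is reduced and alternating, with $3k$ crossings. We choose the chirality so that all these crossings are positive. The standard Seifert surface has first Betti number $k-1$, and its symmetrized Seifert form is divisible by $3$. Thus $2g(P_k)\le k-1$ and $\nu(P_k)=k-1$.

**Lemma 13.** *If $P_k$ is a descendant of $K$ and $c(K)=3k+d$, then $\nu(K)\ge k-1-390d$.*

We first deduce the theorem from this lemma.

*Proof of Theorem 4.* Let $n=c(K)$. The inequality is clear if $F(K)\le8$. Otherwise, choose an odd $k\ge3$ with $F(K)-5\le3k\le F(K)$, and let $d=n-3k$.

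The $(2,3k)$-torus knot is a descendant of $K$, and has genus $(3k-1)/2$. By Fact 8, some minimal diagram of $K$ has at most $d+2$ Seifert circles, and hence $\nu(K)\le d+1$.

Since $P_k$ is also a descendant, Lemma 13 gives $k\le391d+2$. Substituting $d=n-3k$ yields $3k\le(1173n+6)/1174$. The theorem follows, as $F(K)\le3k+5$. ∎

The proof of Lemma 13 needs the following property of planar Laplacians of low rank.

**Proposition 14.** *Let $\Gamma$ be a simple planar graph with nonzero edge weights in $\mathbb F_3$, and let $\rho$ be the rank of its weighted Laplacian $L$. Then the non-isolated vertices can be partitioned into sets $\Omega$ and $\Phi$ such that $|\Omega|\le24\rho$, the set $\Phi$ is independent, and each vertex of $\Phi$ has degree $2$ and diagonal entry $0$.*

*Proof.* Let $I$ be a set of $\rho$ vertices whose rows form a basis of the row space. Each column is determined linearly by its entries in these rows. In particular, each non-isolated vertex outside $I$ has a neighbour in $I$.

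By Euler's formula, at most $2\rho$ vertices outside $I$ have three or more neighbours in $I$. Also by planarity, at most $3\rho$ pairs in $I$ occur as the set of neighbours in $I$ of a vertex outside $I$. Each pair supports two vectors up to sign. So the vertices outside $I$ with one or two neighbours in $I$ fall into at most $\rho+6\rho=7\rho$ groups, and within a group all columns are proportional.

Consider a group with at least four members, and let $N$ be the common support of their columns. If some member were in $N$, the symmetry of $L$ would put all members in $N$. They would then be pairwise adjacent, and with a common neighbour in $I$ they would contain $K_5$.

So all members have diagonal entry $0$ and neighbourhood $N$. A vertex of degree $1$ has a nonzero diagonal entry, and $\Gamma$ contains no $K_{3,3}$. Hence $|N|=2$. Both vertices of $N$ have degree at least $4$.

Let $\Phi$ be the union of the groups with at least four members. It has the required properties, and at most $\rho+2\rho+3\cdot7\rho=24\rho$ non-isolated vertices remain. ∎

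*Proof of Lemma 13.* Let $D$ be a minimal diagram of $K$ that has the same shadow as a diagram $D'$ of $P_k$. Put $n=3k+d$. Let $\varepsilon_e$ and $\varepsilon'_e$ be the signs of the crossing $e$ in $D$ and $D'$, and let $q$ be the number of negative crossings of $D'$. Since $w(D')=n-2q$, inequality (1) gives $q\le d$.

The *Seifert graph* $H$ has a vertex for each Seifert circle and an edge for each crossing. It is connected, planar and bipartite. It has no bridges, because the shadow is reduced.

The cycle space $\mathcal Z$ of $H$ is the first homology of the surfaces that Seifert's algorithm produces from $D$ and $D'$. Let $M$ and $M'$ be their symmetrized Seifert forms. By Fact 8, $\dim\mathcal Z\le k-1+2q$. As $M'$ has nullity $k-1$, we get
$$\dim \mathcal Z\ge k-1\qquad\text{and}\qquad\operatorname{rank}M'\le2d .$$

*A planar Laplacian of low rank.* Define $Q(x,y)=\sum_e\varepsilon'_ex_ey_e$ on $\mathcal Z$. The Seifert circles cut the sphere into regions. Label these even and odd, so that the two sides of each circle have different labels. Every cycle of $H$ uses crossings from only one region, so $\mathcal Z=\mathcal Z_{\rm even}\oplus\mathcal Z_{\rm odd}$. This sum is orthogonal for $Q$.

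The Seifert surface is a Murasugi sum of checkerboard surfaces, one for each region [6]. On each summand, the symmetrized Seifert form is the Goeritz form [9], which is $Q$ up to an overall sign convention. Distinct regions with the same label have disjoint closures, so their cycles do not link. Thus $\pm M'$ agrees with $Q$ on $\mathcal Z_{\rm even}$ and on $\mathcal Z_{\rm odd}$, and
$$\operatorname{rank}Q\le2\operatorname{rank}M'\le4d .$$

Embed $H$ in the sphere, and let $H^*$ be its dual. It is connected and loopless, has at least $k$ vertices, and all its degrees are even. A *bundle* is the set of all edges joining two adjacent vertices of $H^*$. A bundle is *live* if the sum of $\varepsilon'_e$ over its edges is nonzero modulo $3$, and *dead* otherwise.

The live bundles, weighted by these sums, form a simple planar graph $\Gamma$ on the vertices of $H^*$. Its Laplacian is the matrix of $Q$ on the face boundaries of $H$. So Proposition 14 gives sets $\Omega$ and $\Phi$ with $|\Omega|\le96d$.

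*There are at most $389d$ live bundles.* We may assume that there is at least one. Give each edge cost $1$ if it is positive in $D'$, and cost $2$ if it is negative. The total cost is $n+q$, and cost is congruent to sign modulo $3$. Hence the cost of a dead bundle is a positive multiple of $3$. So is the joint cost of the two live bundles at a vertex of $\Phi$.

Let $C$ be a component of the spanning subgraph of $H^*$ formed by the dead bundles. Let $|C|$ be its number of vertices, and let $p=|C\cap\Phi|$. Charge to $C$ its dead bundles, and the live bundles at the vertices of $C\cap\Phi$. Since $\Phi$ is independent in $\Gamma$, no bundle is charged twice. The charged cost is a multiple of $3$, and is at least $3(|C|-1)+3p$.

Let $q_C$ be the number of negative edges charged to $C$. We claim that
$$\operatorname{cost}(C)\ \ge\ 3|C|+\tfrac32p-3|C\cap\Omega|-\tfrac32q_C . \tag{4}$$

This is immediate if $C$ meets $\Omega$ or if $p\ge2$. Since $H^*$ is connected, $C$ contains an end of a live bundle. So in the remaining case $p=1$ and $C\cap\Omega=\emptyset$. Then (4) can fail only if $q_C=0$ and $\operatorname{cost}(C)=3|C|$.

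In that event the dead bundles of $C$ form a tree, each has three edges, and the vertex in $\Phi$ has exactly three edges in live bundles. If $C$ is a single vertex, this vertex has degree $3$ in $H^*$. Otherwise the tree has a leaf outside $\Phi$, and that leaf has degree $3$ in $H^*$. All degrees are even, so neither is possible, and (4) holds.

Let $\lambda_0$ be the number of live bundles with both ends in $\Omega$. These were not charged. Summing (4) over all components gives
$$n+q\ \ge\ \lambda_0+3k+\tfrac32|\Phi|-3|\Omega|-\tfrac32q ,$$
and so $\lambda_0+\frac32|\Phi|\le3|\Omega|+\frac72d$. The number of live bundles is therefore
$$\lambda_0+2|\Phi|\le4|\Omega|+5d\le389d .$$

*Comparing $D$ with $D'$.* Two edges $e,f$ in the same bundle form an edge cut of $H$. Smoothing both crossings along the orientation therefore disconnects the shadow, and there is a simple closed curve that meets the shadow only at $e$ and $f$. A flype makes them the two corners of a digon, lying in one band of the Seifert surface. If $\varepsilon_e\ne\varepsilon_f$, a Reidemeister move of Type II removes this digon, contradicting the minimality of $D$. Thus $\varepsilon$ is constant on each bundle.

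Changing a crossing adds a full twist to its band, so
$$M(x,y)-M'(x,y)=\pm\sum_e(\varepsilon_e-\varepsilon_e')\,x_ey_e .$$
For $x,y\in\mathcal Z$, the product $x_ey_e$ is the same for all edges of a bundle. So each bundle contributes a form of rank at most $1$.

A dead bundle with no negative edge in $D'$ has size divisible by $3$, and both $\varepsilon$ and $\varepsilon'$ are constant on it. Its contribution is therefore zero. There are at most $389d+q\le390d$ other bundles. Hence the nullity of $M$ is at least $k-1-390d$. ∎

## 9. Concluding remarks and open questions

Let $F_{\max}(n)$ be the largest fertility number of a knot with crossing number at most $n$. This function is unbounded, as one sees by taking alternating diagrams on the universal shadows of [8]. Theorem 4 shows that $\limsup F_{\max}(n)/n<1$, but we do not know its order of growth.

**Question 15.** *Is $F_{\max}(n)=o(n)$?*

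Theorem 2 depends on the excess being exactly one. With two extra crossings the writhe can equal that of a minimal diagram. Then both polynomials in Fact 6 vanish, and the argument of Section 5 does not apply.

**Question 16.** *Let $J$ be a prime alternating knot. Can every reduced diagram of $J$ with $c(J)+2$ crossings be turned into a minimal diagram by flypes and macro moves that never increase the number of crossings?*
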